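\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\X}{\mathrm X}
\newcommand{\K}{\mathrm K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

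\begin{document}
\title{Chromatic defect, commutative ring spectra, and the image of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the chromatic defect of every $\K(n)$-local commutative ring spectrum. It is $1$, $p^{n/(p-1)}$ or $\infty$, and the image of $J$ decides which. In particular, such a ring is complex-orientable as soon as it kills $\alpha_1$, and it satisfies an analogue of Wood's theorem as soon as it kills one nonzero element of the image of $J$. For commutative ring spectra with Landweber exact $\MU$-homology, we also show that finite chromatic defect at one height forces finite chromatic defect at every greater height.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A spectrum $Y$ is \emph{complex-orientable} if every attaching map $\sigma_k:S^{2k+1}\to\CP^k$ becomes null after tensoring with $Y$. This is an infinite list of conditions, and in general no finite part of the list implies the rest. Ravenel's Thom spectrum $\X(m)$ satisfies the first $m-1$ of them and is not complex-orientable.

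Carrick \cite{carrick} uses these spectra to measure the failure of orientability. The \emph{chromatic defect} $\Phi(Y)$ is the least $m$ for which $Y\otimes\X(m)$ is complex-orientable, or $\infty$ if there is none. A $p$-local spectrum $Y$ is \emph{Wood-type} if $Y\otimes F$ is complex-orientable for some nonzero finite $F$ with projective $\mathrm{BP}$-homology. The model is Wood's equivalence $\mathrm{ko}\otimes C(\eta)\simeq\mathrm{ku}$. Wood-types have finite defect.

\subsubsection*{Commutative ring spectra} Carrick computes the defect of the higher real $K$-theories and shows that the defect of $L_{\K(n)}S$ is infinite. He suggests that $p^{n/(p-1)}$ should often bound the defect of fixed point spectra of height $n$. He also asks whether finite defect implies Wood-type, and how defect behaves when the height changes. We study these questions for arbitrary commutative, that is $\mathbb E_\infty$, ring spectra. After $\K(n)$-localization the infinite list of conditions collapses to its first nontrivial entry, and the defect can be read off from height one classes in the stable stems.

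\subsubsection*{The image of $J$} We work $p$-locally at a fixed prime $p$, and heights are finite and positive. By the \emph{image of $J$} we mean its $p$-primary part in the stems $2k(p-1)-1$, where $k\ge1$, and where $4\mid k$ if $p=2$. These groups are cyclic of unbounded order, and the complex $e$-invariant is injective on them \cite{adams}. We write $\alpha_1\in\pi_{2p-3}S$ for the first element of order $p$, so $\alpha_1=\eta$ when $p=2$.

\subsection{Main results and outline of the paper}

\begin{theorem}\label{thm:main}
Let $R$ be a $\K(n)$-local commutative ring spectrum. Exactly one of the following holds.
\begin{enumerate}
\item The class $\alpha_1$ is zero in $\pi_*R$, and $R$ is complex-orientable.
\item The class $\alpha_1$ is nonzero in $\pi_*R$, but the unit map is not injective on the image of $J$. Then $p-1$ divides $n$, the ring $R$ is Wood-type, and $\Phi(R)=p^{n/(p-1)}$.
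\item The unit map is injective on the image of $J$, and $\Phi(R)=\infty$.
\end{enumerate}
In case \textup{(2)}, the Wood complex can be chosen to depend only on $p$ and $n$.
\end{theorem}

There is no finiteness or evenness hypothesis on $R$. So for these rings, finite defect implies both Carrick's proposed bound and the Wood property. The theorem also constrains which parts of the stable stems a commutative ring can see.

\begin{corollary}\label{cor:hurewicz}
Suppose a $\K(n)$-local commutative ring spectrum detects some element of $\pi_{>0}S$. Then it detects $\alpha_1$. If $p-1$ does not divide $n$, it detects the whole image of $J$.
\end{corollary}

Our second theorem compares different heights.

\begin{theorem}\label{thm:height}
Let $R$ be a commutative ring spectrum such that $p,v_1,v_2,\ldots$ acts regularly on $\MU_*R$. If $L_{\K(h)}R$ has finite chromatic defect, then so does $L_{\K(n)}R$ for all $n\ge h$.
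\end{theorem}

\subsubsection*{Section \ref{sec:hasse}} We prove the geometric input. An element of infinite order in the Morava stabilizer group cannot fix a lift of a power of the Hasse invariant $v_1$. The proof evaluates such a lift on formal groups with complex multiplication that lie close to the ordinary locus.

\subsubsection*{Section \ref{sec:inertia}} We attach to $R$ a family of subgroups of the stabilizer group, its inertia groups, and compute $\Phi(R)$ from them. Power operations let us lift a fixed point in characteristic $p$ to an equivariant map into a Lubin--Tate ring.

\subsubsection*{Section \ref{sec:J}} A nullhomotopy of an element of the image of $J$ produces an invariant lift of a power of $v_1$. With the previous sections, this proves Theorem \ref{thm:main}. We then give applications to bordism, fixed point spectra and orientation orders.

\subsubsection*{Section \ref{sec:height}} We prove Theorem \ref{thm:height} using the monodromy of a one-parameter deformation.

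\subsection{Earlier work and questions}

The height one prototype of Theorem \ref{thm:main} is Hopkins' analysis of the $\K(1)$-local $\mathbb E_\infty$-cone on $\zeta\in\pi_{-1}L_{\K(1)}S$ \cite{hopkins}. Carrick relates finite defect to finite automorphism groups in \cite[Section 5.2]{carrick}, where the converse direction needs Noetherian hypotheses; see also \cite{mathewmeier}. Our Wood complexes come from Jeff Smith's idempotents, used as by Hopkins--Ravenel \cite[Chapter 8]{ravenel} and Meier--Naumann--Noel \cite[Appendix B]{cmnn}.

We rely on the cofreeness theorem of Burklund--Schlank--Yuan \cite{bsy}. The formal groups in Section \ref{sec:hasse} are variants of Gross' quasi-canonical liftings \cite{grosscm}. Theorem \ref{thm:height}, and the strategy of climbing one height at a time, are modeled on Hahn's theorem that a $\K(h)$-acyclic commutative ring spectrum is $\K(h+1)$-acyclic \cite{hahn}.

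All of our results are $\K(n)$-local. In particular, we do not prove Carrick's conjecture that spectra of finite defect satisfy the telescope conjecture.

\begin{question}
Does Theorem \ref{thm:main} hold for telescopically localized commutative ring spectra?
\end{question}

\begin{question}
Can the regularity hypothesis in Theorem \ref{thm:height} be removed?
\end{question}

\section{Invariant lifts of the Hasse invariant}\label{sec:hasse}

This section concerns only formal groups. We construct deformations that have many automorphisms and a Hasse invariant of small valuation, and we use them to test invariant functions.

\begin{notation}
Let $\Gamma$ be the Honda formal group of height $n$ over $\F_{p^n}$. Its endomorphism ring is the maximal order $\cO_D$ in a division algebra $D$ of dimension $n^2$ over $\Q_p$. We put $\mathbb S_n=\cO_D^\times$ and $\G_n=\mathbb S_n\rtimes\mathrm{Gal}(\F_{p^n}/\F_p)$. Let $E$ be the associated Morava $E$-theory and $\fm\subset E_0$ the maximal ideal. For an algebraically closed field $L\supset\F_{p^n}$, let $E(L)$ be the Morava $E$-theory of $\Gamma_L$. The group $\mathbb S_n$ acts compatibly on $E$ and $E(L)$.
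\end{notation}

By a \emph{deformation} we mean a deformation $G$ of $\Gamma_L$ to the ring of integers of a finite extension of $W(L)[1/p]$. We normalize valuations by $v(p)=1$. An element $f\in\pi_{2w}E(L)$ has a value $f(G)\in\omega_G^{\otimes w}$. Modulo $p$, the value of $v_1$ is the coefficient of $x^p$ in $[p]_G(x)$. If $g\in\mathbb S_n$ fixes $f$ and lifts to an automorphism of $G$ with derivative $\lambda$, then
\begin{equation}\label{eq:fixed}
\lambda^w f(G)=f(G).
\end{equation}

\begin{lemma}\label{lem:cm}
Let $K\subset D$ be a maximal subfield, and let $K_0\subset K$ be totally ramified of degree $e$ over $\Q_p$. For every $\epsilon>0$ there are a deformation $G$ and an integer $j\geq 1$ with the following properties.
\begin{enumerate}
\item The action of the order $\cO_{K_0}+p^j\cO_K$ on $\Gamma_L$ lifts to $G$. On the Lie algebra it is given by a field embedding of $K$.
\item The coefficient of $x^p$ in $[p]_G(x)$ has valuation less than $1-1/e+\epsilon$.
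\end{enumerate}
\end{lemma}

\begin{proof}
The action of $\cO_K$ makes $\Gamma_L$ a formal $\cO_K$-module of height one. As $L$ is algebraically closed, this is the reduction of a Lubin--Tate formal $\cO_K$-module $G_0$ \cite{lubintate}. The torsion points of $G_0$ form a module isomorphic to $K/\cO_K$.

Let $e_K$ be the ramification index of $K$ and $q$ the order of its residue field. A point killed by exactly the $i$-th power of a uniformizer has valuation $1/(e_Kq^{i-1}(q-1))$. Since $q^{e_K}=p^n$, a torsion point not killed by $p^j$ has valuation at most $p^{-nj}$.

Choose an $\cO_{K_0}$-basis $b_1,\ldots,b_t$ of $\cO_K$ and a large multiple $j$ of $n$. Let $C\subset K/\cO_K$ be the $\cO_{K_0}$-submodule generated by $p^{-j}b_2,\ldots,p^{-j}b_t$. It has order $p^{(n-e)j}$. Let $G=G_0/C$, with the isogeny given by $x\mapsto\prod_{c\in C}(x+_{G_0}c)$ \cite{lubin}.

On the special fiber this isogeny has the same kernel as $[p^{(n-e)j/n}]$. We identify the special fiber of $G$ with $\Gamma_L$ so that the two isogenies agree. Every element of $\cO_{K_0}+p^j\cO_K$ preserves $C$, so it induces an endomorphism of $G$ with the same derivative. Because powers of $p$ are central, this endomorphism also has the same reduction. This proves (1).

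Let $\varpi$ be a uniformizer of $K_0$. Let $Z\subset G[\varpi]$ be the subgroup of order $p$ generated by the image of $\varpi^{-1}b_1$. If a point of $G[\varpi]$ is not in $Z$, none of its preimages in $G_0$ is killed by $p^j$. By the product formula, its valuation is at most
\[p^{(n-e)j}p^{-nj}\le p^{-j}.\]
The valuations of all such points therefore have sum $\delta\le p^{n-j}$.

The valuations of the nonzero points of $G[\varpi]$ have sum $v(\varpi)=1/e$. The nonzero points of $Z$ are permuted transitively by automorphisms of $G$, so each has valuation $(1/e-\delta)/(p-1)$. For large $j$ this exceeds the valuation of every other nonzero point of $G[\varpi]$. As $[\varpi]$ strictly increases valuations, it also exceeds the valuation of every point of $G[p]$ outside $G[\varpi]$.

The first segment of the Newton polygon of $[p]_G(x)$ thus runs from $(1,1)$ to a vertex at $(p,\,1-1/e+\delta)$. Taking $j$ large gives (2).
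\end{proof}

\begin{theorem}\label{thm:hasse}
Let $k\ge1$, and let $f\in\pi_{2k(p-1)}E(L)$ be congruent to $v_1^k$ modulo $p$. If $g\in\mathbb S_n$ fixes $f$, then $g$ has finite order. If $k=1$, this order is prime to $p$.
\end{theorem}

\begin{proof}
Choose a maximal subfield $K\subset D$ containing $g$. Apply Lemma \ref{lem:cm} with $K_0=\Q_p$ and $\epsilon=1/k$. Then $v_1(G)^k$ is nonzero modulo $p$, so $f(G)\ne0$. Some power $g^N$ with $N\geq1$ lies in $\Z_p+p^j\cO_K$. Equation \eqref{eq:fixed} gives $g^{Nk(p-1)}=1$ in $K$.

Now suppose $k=1$ and that $p$ divides the order of $g$. Passing to a power, we may assume $g$ has order $p$. Apply the lemma with $K_0=\Q_p(g)$ and $\epsilon=1/(p-1)$. Here $e=p-1$, so $v_1(G)$ is nonzero modulo $p$ and again $f(G)\neq0$. This time $g$ itself lifts to $G$. Equation \eqref{eq:fixed} gives $g^{p-1}=1$, which is a contradiction.
\end{proof}

\section{Inertia groups and Wood equivalences}\label{sec:inertia}

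Throughout this section $R$ is a $\K(n)$-local commutative ring spectrum. We express its chromatic defect in terms of the action of $\G_n$ on its Morava $E$-homology.

\subsection{Inertia groups}

By \cite[Sections 4 and 7]{hs}, there is a tower $V_1\leftarrow V_2\leftarrow\cdots$ of type $n$ generalized Moore spectra under $S$, each with a unital multiplication, such that $Y\simeq\lim_i Y\otimes V_i$ for every $\K(n)$-local $Y$. We have $E_*V_i=E_*/J_i$, where $J_i$ is generated by powers of $p,v_1,\ldots,v_{n-1}$.

The groups $E_t(Y\otimes V_i)$ are discrete $\G_n$-modules, as one sees by writing $Y$ as a filtered colimit of finite spectra. There is a natural, strongly convergent spectral sequence \cite{dh,barthelheard}
\begin{equation}\label{eq:descent}
H^s_c(\G_n;E_t(Y\otimes V_i))\Longrightarrow\pi_{t-s}(Y\otimes V_i).
\end{equation}

Let $A=\pi_0L_{\K(n)}(E\otimes R)$, and let $A_i$ be the image of $A$ in $E_0(R\otimes V_i)$. The $A_i$ form a tower of quotient rings of $A$. Each has a discrete $\G_n$-action and is killed by a power of $\fm$. Since $V_i$ has a unital multiplication, $E_*(R\otimes V_i\otimes Z)$ is an $A_i$-module for every spectrum $Z$.

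\begin{definition}
Let $\fp$ be a prime of some $A_i$. Its \emph{inertia group} is
\[I_\fp=\{g\in\G_n : ga\equiv a \bmod \fp\text{ for all }a\in A_i\}.\]
We call these the inertia groups of $R$.
\end{definition}

Each $I_\fp$ is closed. It lies in $\mathbb S_n$ because it acts trivially on $E_0/\fm$. As $\mathbb S_n$ has a torsion-free open subgroup, $I_\fp$ is finite if and only if all of its elements have finite order.

\begin{lemma}\label{lem:lift}
For every inertia group $I_\fp$ there are an algebraically closed field $L$ and an $I_\fp$-equivariant map of $E_0$-algebras $\xi:A\to\pi_0E(L)$.
\end{lemma}

\begin{proof}
Let $L$ be an algebraic closure of the residue field $\kappa(\fp)$, and let $\bar\xi:A\to L$ be the evident map. Both $A$ and $\pi_0E(L)$ are algebras over Rezk's monad $\mathbb T$ of power operations \cite{rezk}. The cofreeness theorem \cite[Section 3]{bsy} says that reduction modulo $\fm$ is a bijection from the $\mathbb T$-algebra maps $A\to\pi_0E(L)$ to the $E_0$-algebra maps $A\to L$. Let $\xi$ be the lift of $\bar\xi$.

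An element $g\in I_\fp$ acts on $L_{\K(n)}(E\otimes R)$ and on $E(L)$ by $\mathbb E_\infty$-automorphisms covering its action on $E$. So $g^{-1}\xi g$ is again a map of $\mathbb T$-algebras. It lifts $\bar\xi$, since $\bar\xi g=\bar\xi$ and $g$ acts trivially on $L$. Uniqueness gives $\xi g=g\xi$.
\end{proof}

For a spectrum $Z$ with even cells we write $\bar E Z=E_0Z/\fm$. A nontrivial element $g\in\mathbb S_n$ with $g'(0)=1$ has the form $g(x)=x+ax^{p^j}+\cdots$ with $a\ne0$ and $j\geq1$. We call $j$ its \emph{level}. It equals $n\,v(g-1)$. An element of order $p$ can exist only if $p-1$ divides $n$, and it then has level $n/(p-1)$.

\begin{proposition}\label{prop:lower}
If an inertia group of $R$ contains an element of level $j$, then $\Phi(R)\ge p^j$.
\end{proposition}

\begin{proof}
Let $g\in I_\fp$ have level $j$. Suppose that $R\otimes\X(m)$ is complex-orientable for some $m<p^j$. Then some class in $\pi_{2p^j}(R\otimes\X(m)\otimes\CP^{p^j})$ projects to the unit on the top cell. Take its Hurewicz image and reduce modulo $\fp$. Since $g'(0)=1$, we obtain a $g$-invariant element of
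\[\kappa(\fp)\otimes\bar E\X(m)\otimes\bar E\CP^{p^j}\]
in which the top class $\beta_{p^j}\in\bar E\CP^{p^j}$ has coefficient $1$.

The element $g$ acts trivially on $\kappa(\fp)$. It also acts trivially on $\bar E\X(m)$, because this ring is generated by the homology of $\CP^m$ and $g(x)\equiv x$ modulo $x^{m+1}$. On $\bar E\CP^{p^j}$ it fixes $\beta_i$ for $i<p^j$, and it adds a nonzero multiple of $\beta_1$ to $\beta_{p^j}$. So the coefficient of $\beta_{p^j}$ in an invariant element is zero, which is a contradiction.
\end{proof}

\subsection{Wood equivalences}

We begin with a form of Higman's criterion. Inertia groups are defined as above for any group acting on a ring.

\begin{lemma}\label{lem:acyclic}
Let $\G_n$ act discretely on a commutative ring $\Lambda$. Let $W$ be a finite free $\Lambda$-module with a discrete semilinear action. Suppose that for every prime $\fp$ of $\Lambda$, the group $I_\fp$ is finite and $W\otimes\kappa(\fp)$ is a projective $\kappa(\fp)[I_\fp]$-module. Then
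\[H^s_c(\G_n;W\otimes_\Lambda M)=0\qquad(s>0)\]
for every $\Lambda$-module $M$ with a discrete semilinear action.
\end{lemma}

\begin{proof}
The torsion-free open normal subgroups $U$ that fix a chosen basis of $W$ are cofinal. For such $U$ we have $(W\otimes_\Lambda M)^U=W^U\otimes_{\Lambda^U}M^U$.

Every prime of $\Lambda^U$ lies under a prime $\fp$ of $\Lambda$, and its inertia group in $\G_n/U$ is the image of $I_\fp$ \cite[V, \S2]{bourbaki}. This image is isomorphic to $I_\fp$, as $U$ is torsion-free. So the hypotheses pass to $\G_n/U$, $\Lambda^U$ and $W^U$. It is therefore enough to prove the statement for a finite group $G$ in place of $\G_n$.

We will find $\phi\in\End_\Lambda(W)$ such that $\tr_G\phi:=\sum_g g\phi g^{-1}$ is the identity. The identity of $W\otimes_\Lambda M$ is then a trace as well, so the higher cohomology vanishes.

Since $\tr_G$ is $\Lambda^G$-linear, we may assume $\Lambda^G$ is local. The maximal ideals of $\Lambda$ then form a single orbit. Let $\fp$ be one of them and $H$ its stabilizer. By projectivity, some endomorphism $\phi_0$ of $W\otimes\kappa(\fp)$ has $\tr_{I_\fp}\phi_0=1$. As $H/I_\fp$ acts faithfully on $\kappa(\fp)$, some $c\in\kappa(\fp)$ has $\tr_{H/I_\fp}c=1$.

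Choose $\phi_1\in\End_\Lambda(W)$ reducing to $c\phi_0$ at $\fp$ and to zero at the other maximal ideals. Then $\tr_G\phi_1$ is the identity modulo the Jacobson radical. It is therefore invertible, and we take $\phi=\phi_1(\tr_G\phi_1)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:wood}
Let $F$ be a finite spectrum with even cells. Suppose that every inertia group $I_\fp$ of $R$ is finite and that $\bar EF$ is projective over it. Then $R\otimes F$ is complex-orientable.
\end{proposition}

\begin{proof}
Lemma \ref{lem:acyclic} applies to $\Lambda=A_i$ and $W=A_i\otimes_{E_0}E_0F$. For every finite $Z$ we have
\[E_t(R\otimes F\otimes Z\otimes V_i)\cong W\otimes_{A_i}E_t(R\otimes Z\otimes V_i).\]
So \eqref{eq:descent} collapses to a natural isomorphism
\begin{equation}\label{eq:collapse}
\pi_*(R\otimes F\otimes Z\otimes V_i)\cong E_*(R\otimes F\otimes Z\otimes V_i)^{\G_n}.
\end{equation}

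Fix $k\geq1$ and put $P=F\otimes\mathbb DF$. We construct compatible invariant elements
\[z_i\in A_i\otimes_{E_0}E_{2k+2}(P\otimes\CP^{k+1})\]
that project on the top cell to the identity in $A_i\otimes_{E_0}E_0P$. Start with $A_0=0$. Given $z_{i-1}$, its lifts with the required projection form a torsor under
\[\ker(A_i\to A_{i-1})\otimes_{E_0}E_{2k+2}(P\otimes\CP^k).\]
This module has the form $W\otimes_{A_i}M$. Its $H^1$ vanishes, so there is an invariant lift $z_i$.

By \eqref{eq:collapse}, the $z_i$ define an element of $\lim_i\pi_{2k+2}(R\otimes P\otimes\CP^{k+1}\otimes V_i)$. By the Milnor sequence, this element comes from some $z\in\pi_{2k+2}(R\otimes P\otimes\CP^{k+1})$.

The projection of $z$ to the top cell is an $R$-linear endomorphism $y$ of $R\otimes F$. It becomes the identity after tensoring with $V_1$. As $R\otimes F$ is $\K(n)$-local, $y$ is a unit of the ring spectrum $R\otimes P$. The $(R\otimes P)$-linear map $R\otimes P\otimes\sigma_k$ kills $y$, so it is null. Hence $R\otimes P$ is complex-orientable, and so is its module $R\otimes F$.
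\end{proof}

The next lemma is a version of the construction in \cite[Chapter 8 and Appendix C]{ravenel}. We include it to record the size of the projective space involved.

\begin{lemma}\label{lem:smith}
Suppose $p-1$ divides $n$, and put $m=p^{n/(p-1)}$. There is a nonzero retract $F$ of a tensor power of $\CP^m$ such that $\bar EF$ is projective over every finite subgroup of $\mathbb S_n$.
\end{lemma}

\begin{proof}
Consider the partition $(p-1)(m-1,m-2,\ldots,1)$ of $N=(p-1)\binom m2$. Its hook lengths have the form $pa+b$ with $1\le b\le p-1$. So its normalized Young symmetrizer is an idempotent $\varepsilon\in\Z_{(p)}[\Sigma_N]$. Let $F=\varepsilon(\CP^m)^{\otimes N}$.

Put $V=\bar E\CP^m$, a vector space of dimension $m$. The $\mathrm{SL}(V)$-module $\bar EF=\varepsilon V^{\otimes N}$ has the Weyl character of highest weight $(p-1)\rho$. It is therefore the Steinberg module, which is projective over $\mathrm{SL}_m(\F_p)$ \cite[Chapter 9]{humphreys}.

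An element $g\in\mathbb S_n$ of order $p$ has level $n/(p-1)$, so it acts nontrivially on $V$. By the Jordan form, its action is conjugate to that of an element of order $p$ in $\mathrm{SL}_m(\F_p)$. Thus $\bar EF$ is free over $\langle g\rangle$.

Every elementary abelian $p$-subgroup of $D^\times$ lies in a field and is therefore cyclic. The claim now follows from Chouinard's theorem, which says that projectivity over a finite group is detected on its elementary abelian $p$-subgroups \cite{chouinard}.
\end{proof}

\begin{theorem}\label{thm:inertia}
The inertia groups of $R$ determine its chromatic defect as follows.
\begin{enumerate}
\item If all are finite of order prime to $p$, then $R$ is complex-orientable.
\item If all are finite and one has order divisible by $p$, then $p-1$ divides $n$ and $\Phi(R)=p^{n/(p-1)}$. Moreover, $R\otimes F$ is complex-orientable for the complex $F$ of Lemma \ref{lem:smith}.
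\item If one is infinite, then $\Phi(R)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{prop:wood} with $F=S$.

In case (2), some inertia group contains an element of order $p$. So $p-1$ divides $n$, and Proposition \ref{prop:lower} gives $\Phi(R)\ge m=p^{n/(p-1)}$. Proposition \ref{prop:wood} shows that $R\otimes F$ is complex-orientable.

The $\X(m)$-module $\X(m)\otimes\CP^m$ is free. So $\X(m)\otimes F$ is a nonzero retract of a finite free module. It is itself free, as $\X(m)$ is connective with local $\pi_0$. Up to a shift, $R\otimes\X(m)$ is then a retract of $R\otimes F\otimes\X(m)$, and $\Phi(R)\le m$.

An infinite subgroup of $\mathbb S_n$ meets every congruence subgroup nontrivially. It thus has elements of arbitrarily large level, and (3) follows from Proposition \ref{prop:lower}.
\end{proof}

\section{The image of $J$}\label{sec:J}

We now bound the inertia groups of a ring that kills part of the image of $J$, and deduce the main theorem.

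\begin{proposition}\label{prop:kill}
Let $R$ be a $\K(n)$-local commutative ring spectrum. Let $x\in\pi_{2k(p-1)-1}S$ have order $p$ and nonzero complex $e$-invariant. If $x$ is zero in $\pi_*R$, then every inertia group of $R$ is finite. If also $k=1$, their orders are prime to $p$.
\end{proposition}

\begin{proof}
Put $w=k(p-1)$, and choose $\tilde x\in\pi_{2w}(S/p)$ with Bockstein $x$. Its Hurewicz image in $\mathrm{BP}_*/p$ is primitive, so it equals $cv_1^k$ for some $c\in\F_p$ \cite{landweber}. If $c$ were zero, $x$ would have Adams--Novikov filtration at least two, and its $e$-invariant would vanish. After rescaling we may assume $c=1$.

As $x$ is zero in $\pi_*R$, the image of $\tilde x$ in $\pi_{2w}(R/p)$ lifts to $\pi_{2w}R$. This lift gives a $\G_n$-invariant element
\[f\in\pi_{2w}L_{\K(n)}(E\otimes R)=A\otimes_{E_0}E_{2w}\]
that is congruent to $v_1^k$ modulo $p$.

Let $I_\fp$ be an inertia group, and take $\xi$ as in Lemma \ref{lem:lift}. Then $\xi(f)\in\pi_{2w}E(L)$ is congruent to $v_1^k$ modulo $p$ and is fixed by $I_\fp$. Now apply Theorem \ref{thm:hasse}.
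\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $R\otimes F$ is complex-orientable, where $F\ne0$ is finite with even cells. Then $R\otimes F\otimes\mathbb DF$ is a retract of an $\MU$-module \cite[Section 2.1]{carrick}, so every $x\in\pi_{>0}S$ acts on it by zero. Taking the trace of the identity of $F$ gives
\begin{equation}\label{eq:trace}
\chi(F)\,x=0\quad\text{in }\pi_*R.
\end{equation}
The Euler characteristic $\chi(F)$ is nonzero and the image of $J$ has unbounded order. So the unit map of $R$ is not injective on the image of $J$.

In case (1) of Theorem \ref{thm:inertia} we may take $F=S$, so $\alpha_1$ and the image of $J$ are zero in $\pi_*R$.

In case (2) of that theorem, the unit map is not injective on the image of $J$, by the first paragraph. The class $\alpha_1$ is nonzero in $\pi_*R$, by Proposition \ref{prop:kill}.

In case (3), Proposition \ref{prop:kill} shows that neither $\alpha_1$ nor any element of order $p$ in the image of $J$ is zero in $\pi_*R$. The unit map is therefore injective on the image of $J$.

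So the three cases of Theorem \ref{thm:inertia} are the three cases of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hurewicz}]
By \eqref{eq:trace} with $F=S$, a complex-orientable ring detects nothing in $\pi_{>0}S$. This excludes case (1) of Theorem \ref{thm:main}. Case (2) occurs only if $p-1$ divides $n$.
\end{proof}

\begin{example}
Let $R$ be $\mathrm{MO}\langle m\rangle$ or $\mathrm{MSp}$. If a bundle over a sphere has the relevant structure, its Thom spectrum maps to $R$, so its $J$-invariant is zero in $\pi_*R$. In both cases this kills a nonzero element of the image of $J$. Hence $L_{\K(n)}R$ is Wood-type for all $p$ and $n$, and it is complex-orientable whenever $p-1$ does not divide $n$.
\end{example}

\begin{example}
Let $H\subset\G_n$ be an infinite closed subgroup. Then the image of $J$ injects into $\pi_*E^{hH}$. Otherwise the proof of Proposition \ref{prop:kill} would give an $H$-invariant lift of some $v_1^k$ to $\pi_*E$, contradicting Theorem \ref{thm:hasse}. So $\Phi(E^{hH})=\infty$, which extends Carrick's theorem for $H=\G_n$.
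\end{example}

Recall that the orientation order $\Theta(R)$ is the least $d\geq 1$ such that the $d$-fold sum of the tautological line bundle on $\CP^\infty$ is $R$-orientable \cite{bc}.

\begin{corollary}
A $\K(n)$-local commutative ring spectrum $R$ with $\Theta(R)<\infty$ is Wood-type. If $p-1$ does not divide $n$, then $\Theta(R)$ is $1$ or $\infty$.
\end{corollary}

\begin{proof}
Suppose $\Theta(R)=d<\infty$. By the splitting principle of \cite[Section 2]{bc}, the $d$-fold sum of every complex bundle is $R$-orientable. So $d$ times the image of the complex $J$-homomorphism is zero in $\pi_*R$. This excludes case (3) of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails for $\mathbb E_2$-rings. The class $\alpha_1$ is zero in $L_{\K(n)}\X(p)$. If this ring had finite defect, then $L_{\K(n)}\X(m)$ would be complex-orientable for large $m$, contrary to \cite[Section 5.3]{carrick}.
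\end{remark}

\section{Chromatic defect at different heights}\label{sec:height}

We finish by proving Theorem \ref{thm:height}. An infinite inertia group at height $h+1$ gives an invariant curve in the moduli stack of $R$. We use this curve to produce an infinite inertia group at height $h$.

For a commutative ring spectrum $R$, let $\mathcal M_R\to\mathcal M_{FG}$ be the affine morphism defined by the comodule algebra $\MU_{2*}R$. This is the stack of \cite[Section 5.1]{carrick} divided by $\mathbb G_m$. Writing $E_h$ for the Morava $E$-theory of height $h$, we have
\[\Spec (E_h)_0R=\Spec (E_h)_0\times_{\mathcal M_{FG}}\mathcal M_R.\]

\begin{proof}[Proof of Theorem \ref{thm:height}]
By induction we may take $n=h+1$. Suppose that $L_{\K(n)}R$ has infinite defect. By Theorem \ref{thm:inertia}, one of its inertia groups contains an element $g\in\mathbb S_n$ of infinite order. We will find an infinite inertia group for $L_{\K(h)}R$.

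The regularity hypothesis implies that $(E_h)_*(R\otimes V_i)=(E_h)_*R/J_i$, where $V_i$ now denotes the tower at height $h$. So the inertia groups of $L_{\K(h)}R$ are those of the primes of $\Lambda=(E_h)_0R/\fm$.

Lemma \ref{lem:lift} gives a $g$-equivariant map
\[(E_n)_0R\longrightarrow\pi_0E_n(L)/(p,u_1,\ldots,u_{h-1})=L[[u]],\qquad u=u_h.\]
Over $L((u))$ the universal formal group $G$ has height $h$. Let $\Spec T$ be the scheme of isomorphisms from $G$ to the Honda formal group of height $h$. This is a pro-\'etale $\mathbb S_h$-torsor over $L((u))$, and $g$ acts on it commuting with $\mathbb S_h$.

The displayed map is a $g$-invariant lift of $G$ to $\mathcal M_R$. By base change it gives an $\mathbb S_h$-equivariant ring map
\[\phi:\Lambda\longrightarrow T^g.\]
Choose a point of $\Spec T$, with residue field $\mathcal F$, and let $\theta$ be the corresponding isomorphism of formal groups. Let $\fp$ be the kernel of $\Lambda\to T\to\mathcal F$. We show that $I_\fp$ is infinite.

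Suppose first that $g^N$ acts trivially on $L[[u]]$ for some $N\geq1$. Then $g^N$ lifts to an automorphism $\gamma$ of $G$. This has infinite order, since it reduces to $g^N$ at $u=0$. At the point $\theta$, the action of $g^N$ on $\Spec T$ agrees with that of $\theta\gamma^{\pm1}\theta^{-1}\in\mathbb S_h$. As $\phi$ lands in $T^g$, this element of infinite order lies in $I_\fp$.

Suppose instead that $g$ acts on $L[[u]]$ with infinite order. Then $L((u))^g=L$. Indeed, a nonconstant invariant would give a nonzero invariant $a\in uL[[u]]$. The ring $L[[u]]$ is finite over $L[[a]]$, so only finitely many of its continuous automorphisms fix $a$.

The algebra $T$ is the union of the finite \'etale $L((u))$-algebras $T^U$, for $U\subset\mathbb S_h$ open and normal. Each of these is stable under $g$. So the characteristic polynomial of an element of $T^g$ has coefficients in $L((u))^g=L$. Since $L$ is algebraically closed, the map $\Lambda\to\mathcal F$ lands in $L$.

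It follows that $I_\fp$ contains the monodromy group $\mathrm{Gal}(\mathcal F/L((u)))\subset\mathbb S_h$. By a theorem of Gross \cite[Section 3]{grossram}, the monodromy group of this one-parameter deformation is all of $\mathbb S_h$. So $I_\fp$ is again infinite.

In both cases Theorem \ref{thm:inertia} gives $\Phi(L_{\K(h)}R)=\infty$.
\end{proof}

Together with Theorem \ref{thm:main}, this gives a test at height one for all heights at once.

\begin{corollary}
Let $R$ be as in Theorem \ref{thm:height}; for example, $R$ may be bounded below with torsion-free homology. The following are equivalent.
\begin{enumerate}
\item Some nonzero element of the image of $J$ is zero in $\pi_*L_{\K(1)}R$.
\item $L_{\K(n)}R$ has finite chromatic defect for every $n\ge1$.
\item $L_{\K(n)}R$ is Wood-type for every $n\ge1$.
\end{enumerate}
When these hold, $L_{\K(n)}R$ is complex-orientable for every $n$ not divisible by $p-1$.
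\end{corollary}

\end{document}
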